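# Motion of dark solitons in a non-uniform flow of Bose–Einstein condensate beyond the Newton equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Newton equation for a dark soliton in a slowly varying flow gives the soliton's path with an error of order $\varepsilon$, the ratio of the healing length to the scale of the flow. We derive explicit equations for which the error is $O(\varepsilon^4)$, and a recursion that yields every higher order. The soliton enters these equations as a moving discontinuity of the hydrodynamic fields. For suitably prepared initial states, we prove that the expansion describes exact solutions of the Gross–Pitaevskii equation on any fixed time interval on which the background is smooth and has no vacuum. The flow may be time-dependent or supersonic, and the soliton may pass through the black state. Two applications are given.

> A dark soliton carries a deficit of atoms and a jump of phase. Both change when it moves through a non-uniform flow, so the soliton emits sound, which acts back on it. Its core is also deformed by the gradients of the flow and of the potential. The particle picture ignores these effects, and it can therefore miss the soliton's position by a distance comparable with the soliton's width. Here both effects are included systematically, and the remaining error is estimated rigorously.

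## I. Introduction

A dark soliton in a condensate with flow velocity $u(x,t)$ and external potential $U$ obeys, to leading order, the equation $2\ddot X=-U_x+du/dt$. Busch and Anglin [1] found it by boundary layer theory. It follows from energy conservation for a condensate at rest [2], and from Whitham theory for $U=0$ [3]. Ivanov and Kamchatnov [4] gave it a Hamiltonian form for general flows and deduced an energy integral for stationary ones. Their approach was developed further in Ref. [5].

The first correction has been studied by formal methods. Ref. [1] already contains the $O(\varepsilon)$ jumps of density and velocity across the soliton, and notes that the soliton responds to the mean of the velocities on its two sides. Radiative losses in traps were calculated in Refs. [6,7], in the latter from a Lagrangian that couples phonons to the soliton's atom number and phase jump. Bilas and Pavloff [8] treated a weak obstacle in a condensate at rest and found an effective potential averaged over the soliton's profile. Shelves on a uniform background are described in Ref. [9].

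The closest rigorous result known to us is that of Holmer and Malik [10]. They consider a different model, in which a prescribed field couples to the momentum density and the uniform background remains a solution. For gray solitons they prove the Hamilton equations with error $O(\varepsilon)$ and identify the leading sound field.

The aim of this paper is to go beyond first order for the Gross–Pitaevskii (GP) equation itself, in flows of arbitrary amplitude. Section II gives the equations of motion, Eqs. (12)–(14), which determine the path through order $\varepsilon^3$. Sections III and IV justify the expansion to all orders, and the resulting theorem is stated at the end of Sec. IV. Sections V and VI contain applications.

Several of our tools are borrowed. The change of variables in Sec. II is a Miura-type transformation that comes from the Riccati form of the Zakharov–Shabat problem [11]. Combining a high-order approximation with an energy estimate is standard in semiclassical analysis [12]. Localized momentum functionals were used for dark solitons in Ref. [13], and the Lax operator was used for their stability in Ref. [14].

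## II. Equations of motion with gradient corrections

We measure $x$ and $t$ on the scales of the flow, so that the GP equation is

$$
i\varepsilon\psi_t+\tfrac12\varepsilon^2\psi_{xx}-|\psi|^2\psi=U(x,t)\psi. \tag{1}
$$

For $\psi=\sqrt\rho\,e^{iS/\varepsilon}$ and $u=S_x$ it becomes

$$
\rho_t+(\rho u)_x=0,\qquad S_t+\frac{u^2}2+\rho+U=\varepsilon^2\frac{(\sqrt\rho)_{xx}}{2\sqrt\rho}. \tag{2}
$$

These variables are singular for a black soliton, so we use different ones in the core. Let $X(t)$, $\nu(t)$ and $\kappa(t)>0$ be smooth functions. They will be the soliton's position, relative velocity and inverse width. Put

$$
y=\frac{x-X}{\varepsilon},\qquad \psi=(a-ib)e^{i\Theta},\qquad \Theta_y=\dot X+\nu-2a, \tag{3}
$$

with real $a(y,t)$ and $b(y,t)$, and define

$$
h=-\varepsilon\Theta_t+\dot X\Theta_y-\tfrac12\Theta_y^2-a^2-b^2-U-b_y. \tag{4}
$$

The real and imaginary parts of Eq. (1), and the $y$ derivative of Eq. (4), give

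$$
\varepsilon b_t+\big((\nu-a)b\big)_y+\tfrac12a_{yy}+ah=0, \tag{5a}
$$

$$
\varepsilon a_t+(\nu-3a)a_y-bb_y-\tfrac12b_{yy}-bh=0, \tag{5b}
$$

$$
h_y-2bh+\varepsilon\big(U_x(X+\varepsilon y,t)-F\big)=0, \tag{5c}
$$

where $F=-\ddot X-\dot\nu$. Conversely, a solution of Eqs. (5) with this $F$ satisfies Eq. (4) up to a function of $t$. That function is removed by the choice of $\Theta(0,t)$, and we then have a solution of Eq. (1).

For the moment we treat $F(t)$ as an unknown. We expand $a,b,h,F$ in powers of $\varepsilon$, starting from the soliton

$$
a_0=\nu,\qquad b_0=\kappa\tau,\qquad h_0=0,\qquad \tau=\tanh z,\quad z=\kappa y.
$$

Each coefficient $g$ must approach polynomials $g^\pm(y)$, called its *tails*, as $y\to\pm\infty$. The differences and their derivatives must be bounded by a polynomial times $e^{-2\kappa|y|}$. We write

$$
[g]=g^+(0)-g^-(0),\qquad \operatorname{fp}g=\int_0^\infty(g-g^+)\,dy+\int_{-\infty}^0(g-g^-)\,dy,
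$$

so that $\operatorname{fp}g_y=[g]$.

Let $D_\pm=\partial_y\pm2b_0$. In this class of functions, $D_-g=f$ is solvable exactly when $\int f\operatorname{sech}^2z\,dy=0$. Its unique solution is then $-\cosh^2z\int_y^\infty f\operatorname{sech}^2z\,dy$. The equation $D_+g=f$ is always solvable, and the kernel of $D_+$ is spanned by $\operatorname{sech}^2z$.

At order $\varepsilon^k$, Eqs. (5c), (5a) and (5b) read

$$
D_-h_k=F_{k-1}+\dots,\qquad (D_-a_k)_y=-2\nu h_k+\dots,\qquad (D_+b_k)_y=-4\nu a_{ky}-2b_0h_k+\dots,
$$

where the dots denote known terms. The first equation fixes $F_{k-1}$ and $h_k$. The second fixes $a_k$, because solvability determines its integration constant. The third fixes $b_k$ up to multiples of $\partial_\kappa b_0$ and $\operatorname{sech}^2z$. We remove this freedom by requiring

$$
[b]=2\kappa,\qquad \operatorname{fp}b=0. \tag{6}
$$

The core series therefore exists and is unique. By uniqueness it inherits the symmetry of Eqs. (5) and (6),

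$$
(\varepsilon,y,a,b,h,F)\mapsto(-\varepsilon,-y,a,-b,h,F). \tag{7}
$$

We now compute its first terms. Derivatives of $U$ are taken at $x=X$, and we use the notation

$$
c^2=\nu^2+\kappa^2,\qquad \gamma=\frac{\dot\kappa}{\kappa},\qquad s=\frac{\dot\nu-2\nu\gamma}{2\kappa^3},\qquad d_j=\frac{\pi^2+6j}{48}.
$$

At first order,

$$
F_0=U_x,\qquad h_1=0,\qquad a_1=\gamma y,\qquad b_1=s\,\partial_y(z^2\tau-z), \tag{8}
$$

so that $b_1^\pm=\pm2\kappa^2sy-\kappa s$. At second order, $F_1=0$ and

$$
h_2=\frac{U_{xx}}{\kappa^2}\eta'(z),\qquad a_2=\kappa\dot s\,y^2+\frac{\nu U_{xx}}{\kappa^4}\zeta(z). \tag{9}
$$

Here $\eta''-2\tau\eta'=-z$ with $\eta(0)=0$, and $\frac12\zeta'-\tau\zeta=-\eta$. Differentiation verifies the identities

$$
\eta=\tfrac12(z\tau)'\eta'+\tfrac14z^2\tau+\tfrac14\int_0^zz^2\tau'\,dz,
$$

$$
\int_0^z\zeta\,dz=\tfrac12(z\tau)'\zeta+\big(z\tau+\tfrac12\big)\eta-\tfrac12z\eta'-\tfrac16z^3.
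$$

Since $\int_0^\infty z^2\tau'dz=\pi^2/12$, we obtain

$$
\eta^+=\frac{z^2+z}4+d_1,\qquad \zeta^+=\frac{z^2+2z}4+d_3,\qquad
\operatorname{fp}h_2=\frac{2d_1U_{xx}}{\kappa^3},\qquad \operatorname{fp}a_2=\frac{2d_2\nu U_{xx}}{\kappa^5}.
$$

With the help of Eq. (5c), Eq. (5b) integrates to

$$
b_{2y}+2b_0b_2+b_1^2=\text{const}-h_2-4\nu a_2+\big(\dot\gamma-3\gamma^2-\tfrac12U_{xx}\big)y^2. \tag{10}
$$

Equations (6) and (7) give $b_2^\pm(0)=0$. The coefficients of $y^2$ and $y$ in the tail of Eq. (10) give

$$
b_{2y}^+(0)=4\kappa^2s^2+\frac{2\nu\dot s}{\kappa}+\frac{3\gamma^2-\dot\gamma}{2\kappa^2}-\frac{\nu^2U_{xx}}{2\kappa^4}. \tag{11}
$$

At third order, solvability of Eq. (5c) and one integration by parts yield

$$
F_2=\frac12\int\Big(\tfrac12U_{xxx}y^2-2sU_{xx}\,y\,(z^2\tau-z)\Big)\operatorname{sech}^2z\,dz.
$$

We next connect the core to the flow. The density in the core and the current in the soliton's frame are

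$$
n=a^2+b^2,\qquad J=n(\nu-2a)-ab_y+ba_y.
$$

With all tails evaluated at $y=0$, define

$$
R=\frac{n^++n^-}2,\qquad \varepsilon^2G=-\nu-\frac{J^++J^-}{2R},\qquad N=\operatorname{fp}n,\qquad \Phi=[\arg(a-ib)]-2\operatorname{fp}a.
$$

The continuity equation $\varepsilon n_t+J_y=0$ implies $[J]=-\varepsilon\dot N$.

Let $\rho^\pm,S^\pm$ solve Eqs. (2) to the right and to the left of the soliton. For these fields, brackets denote jumps at $x=X$, and at that point we put

$$
\bar\rho=\frac{\rho^++\rho^-}2,\qquad \bar u=\frac{\rho^+u^++\rho^-u^-}{\rho^++\rho^-}.
$$

We restore the relation $F=-\ddot X-\dot\nu$ and equate the boundary values of the flow to those of the tails. This gives the equations of motion

$$
\begin{gathered}
\ddot X+\dot\nu=-F,\qquad \dot X=\bar u+\nu+\varepsilon^2G,\qquad \bar\rho=R,\\
[\rho(u-\dot X)]=-\varepsilon\dot N,\qquad [S]=\varepsilon\Phi.
\end{gathered} \tag{12}
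$$

By Eq. (7), **the series $F,G,R,N,\Phi$ contain only even powers of $\varepsilon$.** Substitution of Eqs. (8)–(11) gives

$$
\begin{aligned}
F&=U_x+\frac{\pi^2\varepsilon^2}{24\kappa^2}\big(U_{xxx}-2\kappa sU_{xx}\big)+O(\varepsilon^4),\\
G&=\frac{\kappa s\gamma}{c^2}+\frac{\nu}{c^2}\Big(4\kappa^2s^2+\frac{2\nu\dot s}\kappa+\frac{3\gamma^2-\dot\gamma}{2\kappa^2}\Big)+\frac{2d_1\nu U_{xx}}{\kappa^4}+O(\varepsilon^2),\\
R&=c^2+\varepsilon^2\Big(\kappa^2s^2+\frac{2d_3\nu^2U_{xx}}{\kappa^4}\Big)+O(\varepsilon^4),\\
N&=-2\kappa-2\varepsilon^2U_{xx}\frac{d_1\kappa^2+2d_2\nu^2}{\kappa^5}+O(\varepsilon^4),\\
\Phi&=-2\arccos\frac\nu c+2\varepsilon^2\nu\Big(\frac{\kappa^3s^2}{c^4}+\frac{d_3U_{xx}}{c^2\kappa^3}-\frac{2d_2U_{xx}}{\kappa^5}\Big)+O(\varepsilon^4).
\end{aligned} \tag{13}
$$

For $N$ we used Eq. (10), which shows that $n_2+b_{2y}+h_2+2\nu a_2$ is a polynomial. The first two of Eqs. (12) combine into the corrected Newton equation

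$$
2\ddot X=-U_x+\frac{d\bar u}{dt}+\varepsilon^2\Big\{\frac{dG}{dt}-\frac{\pi^2}{24\kappa^2}\big(U_{xxx}-2\kappa sU_{xx}\big)\Big\}+O(\varepsilon^4). \tag{14}
$$

Earlier results appear as particular cases.

*(i)* At $\varepsilon=0$ the jumps vanish, and Eq. (14) is the Newton equation of Refs. [1,4].

*(ii)* Without the $\varepsilon^2$ terms, Eqs. (12) are equivalent to the point sources of Ref. [1].

*(iii)* The $U_{xxx}$ term is the first Taylor correction to the averaged potential of Ref. [8].

## III. Solution of the equations to all orders

From now on we assume the following.

- The functions $\rho_0$ and $u_0=S_{0x}$ solve Eqs. (2) with $\varepsilon=0$ on $\mathbb R\times[0,T]$, and $\inf\rho_0>0$.
- The functions $\rho_0,u_0,U$ are smooth and bounded with all derivatives. The gradients $\rho_{0x},u_{0x},U_x$ and all their derivatives are bounded in $L^2(\mathbb R)$, uniformly in $t$.
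- The path $X_0$ solves $2\ddot X_0=-U_x+du_0/dt$, and $|\dot X_0-u_0|<\sqrt{\rho_0}$ at $t=0$.

Along this path put $\nu_0=\dot X_0-u_0$ and $\kappa_0^2=\rho_0-\nu_0^2$. The Euler and Newton equations give

$$
2\dot\nu_0=\rho_{0x}-\nu_0u_{0x},\qquad \frac{d\kappa_0^2}{dt}=-u_{0x}\kappa_0^2,\qquad s_0=\frac{\rho_{0x}+\nu_0u_{0x}}{4\kappa_0^3}. \tag{15}
$$

In particular, $\kappa_0$ stays positive on $[0,T]$.

*Power series.* We expand $X,\nu,\kappa,\rho^\pm,S^\pm$ in powers of $\varepsilon$ about these leading terms. At order $k\ge1$, on each side of $x=X_0(t)$, we have the acoustic equations

$$
\rho_{kt}+(u_0\rho_k+\rho_0u_k)_x=\dots,\qquad S_{kt}+u_0u_k+\rho_k=\dots, \tag{16}
$$

with right-hand sides known from lower orders.

The last two of Eqs. (12) prescribe $\rho_0[u_k]-\nu_0[\rho_k]$ and $[S_k]$. These conditions do not contain $X_k$, because the leading fields have no jumps. The time derivative of $[S_k]$ prescribes $[\rho_k]-\nu_0[u_k]$. The resulting system for $[u_k]$ and $[\rho_k]$ has determinant $\kappa_0^2\ne0$. Equations (16) then determine the jumps of all $x$ derivatives successively, through the same matrix.

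By Borel's lemma there is a piecewise smooth pair of functions with exactly these jumps, supported in $|x-X_0|\le1$. Subtract it from $(\rho_k,S_k)$. What remains is a linear hyperbolic Cauchy problem on the whole line with smooth sources. We solve it with any smooth data whose density and velocity lie in all Sobolev spaces and whose phase is bounded.

The second and third of Eqs. (12) now express $\nu_k,\kappa_k$ through $X_k,\dot X_k$. The first becomes the linearized Newton equation for $X_k$ with a known force, and we solve it with any initial values. This completes the induction. The terms displayed in Eqs. (13) determine $X_0,\dots,X_3$.

*Matching.* We must check that Eqs. (12) force the entire tails to agree with the outer series re-expanded at $x=X+\varepsilon y$. Both are series whose coefficients are polynomials in $y$. With time derivatives taken at fixed $y$, both satisfy

$$
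\varepsilon\rho_t+J_y=0,\qquad S_y=\varepsilon\Big(\dot X+\frac J\rho\Big),\qquad
S_t=\frac{\dot X^2}2-\frac{J^2}{2\rho^2}-\rho-U+\frac{(\sqrt\rho)_{yy}}{2\sqrt\rho}.
$$

Suppose that their densities and currents agree below order $k$, as they do for $k=1$. At order $k$, the differences $\delta J$ and $\delta S$ are then independent of $y$, and

$$
-\rho_0\,\delta S_t=\kappa_0^2\,\delta\rho-\nu_0\,\delta J-\tfrac14\delta\rho_{yy}.
$$

Since $\delta\rho$ is a polynomial, it too is independent of $y$. Equations (12) give $\delta J^\pm=0$, $\delta\rho^++\delta\rho^-=0$ and $[\delta S]=0$. Hence $\delta\rho^\pm=0$. By induction the two series differ only by a constant phase common to both sides, which we absorb into $\Theta(0,0)$.

*The approximate wave function.* Write the outer solutions as $e^{iS_0/\varepsilon}B^\pm(x,t)$. Write the ratio of the core solution (3) to its right or left tail as $1+g^\pm(y,t)$. The coefficients of $g^\pm$ decay exponentially as $y\to\pm\infty$.

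Extend the outer coefficients smoothly across $X_0$. By Borel's lemma, replace each series by a smooth function of $\varepsilon$ with that Taylor series. Set

$$
\psi_a=e^{iS_0/\varepsilon}A,\qquad A=B^\pm(X+\varepsilon y,t)\big(1+g^\pm(y,t)\big)\quad\text{for }\pm y>-1. \tag{17}
$$

By the matching, the two expressions differ on $|y|<1$ by $O(\varepsilon^\infty)$, that is, by less than any power of $\varepsilon$. We join them with a fixed partition of unity.

The residual of $\psi_a$ in Eq. (1) has two parts. One is the outer residual multiplied by $1+g^\pm$. The other consists of terms containing $g^\pm$ or its derivatives. The Taylor series of this second part vanishes at fixed $y$, and its Taylor remainders are bounded by polynomials times decaying exponentials. The residual is therefore $O(\varepsilon^\infty)$ in every Sobolev norm.

We carry out the construction simultaneously for all nearby values of $X_0(0)$ and $\dot X_0(0)$, keeping the other free data fixed. Everything depends smoothly on these two parameters, and the residual bound also holds for derivatives with respect to them. Since sound has finite speed, changing the parameters changes $B^\pm$ only on a bounded interval of $x$.

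## IV. Accuracy of the approximation

A small residual is not enough, because a direct estimate allows errors to grow like $e^{Ct/\varepsilon}$. We shall show that they grow by at most a factor $C/\varepsilon$. Norms in this section refer to the variable $y$, and $\|\cdot\|$ is the $L^2$ norm. We write $v\cdot w=\operatorname{Re}(v^*w)$ and $\langle v,w\rangle=\int v\cdot w\,dy$. Constants $C$ do not depend on $\varepsilon$.

Put $\psi=e^{iS_0/\varepsilon}(A+w)$, $q=u_0-\dot X$ and $P_f=-i(f\partial_y+\frac12f_y)$. The linearized equation is

$$
i\varepsilon w_t=Hw,\qquad Hw=-\tfrac12w_{yy}+P_qw+(|A|^2-\rho_0)w+2A(A\cdot w). \tag{18}
$$

By Eq. (17), $A$ and its derivatives are bounded, and $|A|\ge1/C$ for $|y|\ge\frac12$. Its $y$ derivatives are $O(\varepsilon+e^{-|y|/C})$. Moreover, $A-A_0$ and its derivatives are $O(\varepsilon(1+|y|))$, where $A_0=e^{i\vartheta(t)}(\nu_0-i\kappa_0\tanh\kappa_0y)$ for some real $\vartheta$.

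*A norm adapted to phase perturbations.* Define

$$
\|v\|_*=\inf\big\{\|\phi_y\|+\varepsilon\|\phi\|+\|\tilde v\|_{H^1}:\ v=i\phi A+\tilde v,\ \phi\text{ real}\big\}.
$$

At the cost of a constant factor we may take $\phi$ constant on $[-1,1]$. We have $\|v\|_*\le\|v\|_{H^1}$ and

$$
\varepsilon\|v\|_{H^1}+\varepsilon^{1/2}\|v\|_\infty+\|A\cdot v\|\le C\|v\|_*. \tag{19}
$$

Let $\mathcal R$ be a symmetric bilinear form that is the sum of two terms: an integral involving functions and their first derivatives with bounded coefficients, and a bounded form on $H^1(-1,1)$. Suppose that $|\mathcal R(iA,w)|\le C\varepsilon^2\|w\|_{H^1}$ for all compactly supported $w$. The product rule gives

$$
\mathcal R(v,v)=\mathcal R\big(iA,\ i\phi^2A+2\phi\tilde v\big)+O\big(\|\phi_y\|^2+\|\tilde v\|_{H^1}^2\big).
$$

Since $\|\phi\|_{H^1}\le C\varepsilon^{-1}\|v\|_*$, it follows that

$$
|\mathcal R(v,v)|\le C\|v\|_*^2. \tag{20}
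$$

*The energy.* The form $\langle Hv,v\rangle$ is indefinite wherever the flow is supersonic relative to the soliton. To correct this, choose a smooth cutoff $0\le\chi(x-X)\le1$ that equals one near $X$. We take it supported in a fixed neighborhood in which $q^2\le\rho_0-1/C$. Put $W=(1-\chi)q$.

By phase invariance, $iA$ solves Eq. (18) up to $O(\varepsilon^\infty)$. Hence $e=(P_W-H)(iA)$ is $O(\varepsilon)$ together with its derivatives.

We need a symmetric operator $M=O(\varepsilon)$ with $M(iA)=e$. If $m$ has scalar product one with $iA$, the operator

$$
e\otimes m+m\otimes e-(e,iA)\,m\otimes m
$$

maps $iA$ to $e$. Split $e$ into two parts, supported in $|y|>\frac12$ and in $|y|<1$. For the first, use this formula pointwise with $m=iA/|A|^2$. For the second, use it in $L^2$ with a smooth $m$ supported in $(-1,1)$. With $M$ the sum of the two operators, we obtain

$$
K=H-P_W+M,\qquad K(iA)=0.
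$$

By Eq. (20), the form $\langle Kv,w\rangle$ is bounded in the norm $\|\cdot\|_*$.

Along smooth solutions of Eq. (18), the time derivative of $\langle Kw,w\rangle$ is

$$
\mathcal R(w,w)=\langle K_tw,w\rangle+2\varepsilon^{-1}\langle(P_W-M)w,iHw\rangle. \tag{21}
$$

The term with $P_W$ is the commutator of $W\partial_y+\frac12W_y$ with $H$. Its coefficients are $O(\varepsilon)$, because $W$ varies slowly and vanishes for $|y|\le1/(C\varepsilon)$. After integration by parts, the form (21) therefore has bounded coefficients. Differentiating $K(iA)=0$ in time shows that $\mathcal R(iA,w)=O(\varepsilon^\infty)\|w\|$. Thus the form (21) obeys Eq. (20).

*The translation mode.* Let $\sigma$ be one of the parameters $X_0(0),\dot X_0(0)$, and put $\xi=\partial_\sigma X$. The flow of the Newton equation is a diffeomorphism. We can therefore divide $[0,T]$ into finitely many intervals, on each of which $|\xi|\ge1/C$ for one choice of $\sigma$. We work on one such interval.

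The function $Z=-\varepsilon e^{-iS_0/\varepsilon}\partial_\sigma\psi_a$ solves Eq. (18) up to $O(\varepsilon^\infty)$. Up to the same error, Eq. (17) gives

$$
Z=\xi B^\pm g^\pm_y-\varepsilon B^\pm g^\pm_\sigma-\varepsilon(B^\pm_\sigma/B^\pm)A.
$$

The ratio $B^\pm_\sigma/B^\pm$ is bounded, has real part $O(\varepsilon)$, and is supported in $|y|\le C/\varepsilon$. With $Z_0=A_{0y}$, it follows that

$$
Z-\xi Z_0=O(\varepsilon e^{-|y|/C})+i\phi_1A+O_{H^1}(\varepsilon^{3/2}),
$$

where $\phi_1$ is real, $\|\phi_1\|\le C\varepsilon^{1/2}$ and $\|\phi_{1y}\|\le C\varepsilon$. The exponential bound also holds for the derivative of the first term. Using Eq. (19), we find

$$
\|Z-\xi Z_0\|_*\le C\varepsilon,\qquad
\Omega(v):=\langle iZ,v\rangle=\xi\langle iZ_0,v\rangle+O(\varepsilon^{1/2})\|v\|_*. \tag{22}
$$

Translation invariance of the soliton gives $KZ_0=O(\varepsilon e^{-|y|/C})$. We also have $\langle KZ_0,iA\rangle=0$ and $\langle Z_0,A\rangle=O(\varepsilon)$. Subtracting $i\phi(0)A$ from $v$ leaves a function bounded by $C(1+|y|)\|v\|_*$. Therefore

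$$
|\langle KZ,v\rangle|\le C\varepsilon\|v\|_*,\qquad |\Omega(v)|\le C\|v\|_*. \tag{23}
$$

To separate translations we use $\ell(v)=\langle y\chi_0A,v\rangle$, where $\chi_0(y)\ge0$ is a smooth bump supported in $(-1,1)$. This functional satisfies $\ell(iA)=0$ and $\ell(Z_0)\ge1/C$.

*Positivity.* We claim that, for a large constant $\Lambda$ and small $\varepsilon$,

$$
\mathcal E(v):=\langle Kv,v\rangle+\Lambda\,\Omega(v)^2+\varepsilon^2\|v\|^2\ge\Lambda^{-1}\|v\|_*^2\qquad\text{if }\ell(v)=0. \tag{24}
$$

For $|y|>L\ge2$ write $v=A(r+i\phi)$. Integration by parts gives

$$
\langle Kv,v\rangle=K_L(v)+\int_{|y|>L}\Big\{\tfrac12|A|^2(r_y^2+\phi_y^2)+2jr\phi_y+\big(2|A|^4+O(\varepsilon)\big)r^2\Big\}dy, \tag{25}
$$

where $j=\operatorname{Im}(A^*A_y)+\chi q|A|^2$. Terms with undifferentiated $\phi$ are absent because $K(iA)=0$. For the same reason, $K_L$ is unchanged when a real multiple of $iA$ is added to $v$.

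The form $K_L$ equals $\frac12\int_{-L}^L|v_y|^2dy$ plus terms that are continuous under weak convergence in $H^1(-L,L)$. For a large fixed $L$, the integrand in Eq. (25) is uniformly positive definite, since $\chi^2q^2\le\rho_0-1/C$.

Suppose that Eq. (24) fails. Then there is a sequence with $\varepsilon\to0$, $\Lambda\to\infty$, $t\to t_*$, $\|v\|_*=1$, $\ell(v)=0$ and $\limsup\mathcal E(v)\le0$. Since $\langle Kv,v\rangle$ is bounded, $\Omega(v)\to0$.

For suitable constants $\theta=O(\varepsilon^{-1/2})$, a subsequence of $v-i\theta A$ converges weakly in $H^1_{\rm loc}$ to a function $w=e^{i\vartheta}(w_1-iw_2)$. The limit satisfies $\ell(w)=0$. With $b=\kappa_0\tanh\kappa_0y$, Eq. (22) gives $\int b_yw_1\,dy=0$.

By lower semicontinuity, the limit $Q$ of the form (25) satisfies $Q(w)\le0$. Completing a square gives

$$
Q(w)=\frac12\int\big(w_{2y}+2bw_2+2\nu_0w_1\big)^2dy+\int\big(\tfrac12w_{1y}^2-b_yw_1^2\big)dy.
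$$

This identity is immediate for compactly supported $w$. It extends to our limit because such functions are dense for the norms of $r,r_y,\phi_y$ in Eq. (25).

In the variable $\tau=\tanh\kappa_0y$, the last integral is

$$
\frac{\kappa_0}2\int_{-1}^1\big((1-\tau^2)w_{1\tau}^2-2w_1^2\big)d\tau,
$$

and the constraint is $\int w_1d\tau=0$. Expansion in Legendre polynomials shows that this integral is nonnegative and vanishes only for $w_1\propto\tau$. Both terms of $Q(w)$ must therefore vanish, so $w$ is a real combination of $iA_0$ and $Z_0$.

The condition $\ell(w)=0$ excludes $Z_0$, and a shift of $\theta$ makes $w=0$. The weakly continuous terms in $K_L$ then tend to zero. All remaining terms in $\mathcal E$ are nonnegative, so they tend to zero as well. This gives $\|v\|_*\to0$, a contradiction, and proves Eq. (24).

*Growth of errors.* Write a solution of Eq. (18) as $w=\alpha Z+v$ with $\ell(v)=0$. Then

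$$
i\varepsilon v_t=Hv-i\varepsilon\dot\alpha Z+O(\varepsilon^\infty)\alpha.
$$

Put $Y=\|v\|_*+\varepsilon|\alpha|$. Differentiating $\ell(v)=0$, and using $H(iA)=O(\varepsilon)$ and Eq. (19), gives $\varepsilon|\dot\alpha|\le CY$. Each term of $\mathcal E(v)$ now has a time derivative bounded by $CY^2$:

- For $\langle Kv,v\rangle$, this follows from Eqs. (20), (21) and (23).
- The quantity $\Omega(v)=\Omega(w)$ is a symplectic product of two solutions, so its derivative is $O(\varepsilon^\infty)Y$.
- In the derivative of $\varepsilon^2\|v\|^2$, only the last term of $H$ contributes. It gives at most $C\varepsilon\|v\|\,\|A\cdot v\|$, and the term with $\dot\alpha$ gives at most $C\varepsilon^2|\dot\alpha|\,\|v\|$.

Gronwall's inequality for $\mathcal E+\varepsilon^2\alpha^2$ yields $Y(t)\le CY(t')$. By Eq. (22), $Y$ is equivalent to $\inf_\beta(\|w-\beta Z_0\|_*+\varepsilon|\beta|)$, which does not depend on the choice of $\sigma$. The bound therefore extends across all the intervals. By Eq. (19) and density,

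$$
\|w(t)\|_{H^1}\le C\varepsilon^{-1}\|w(t')\|_{H^1},\qquad 0\le t'\le t\le T. \tag{26}
$$

The full equation for $w$ is locally well posed in $H^1$. As long as $\|w\|_{H^1}\le1$, Duhamel's formula and Eq. (26) give

$$
\|w(t)\|_{H^1}\le C\varepsilon^{-1}\|w(0)\|_{H^1}+C\varepsilon^{-2}\sup_{t'\le t}\|w(t')\|_{H^1}^2+O(\varepsilon^\infty).
$$

A continuity argument absorbs the quadratic term if $\varepsilon^{-3}\|w(0)\|_{H^1}$ is small enough.

Finally, $|A|^2$ has a unique nondegenerate minimum on $|y|\le1$. By Eqs. (7) and (8), it lies at $y=\varepsilon(s/\kappa-\nu\gamma/\kappa^4)+O(\varepsilon^3)$. Adding $w$ displaces a minimizing point by $O(\|w\|_\infty^{1/2})$. We have proved the following statement.

**Theorem.** *Under the assumptions of Sec. III, Eqs. (2) and (12) have power series solutions to all orders. Let $\psi_a$ be the wave function (17) of any solution constructed there, and put*

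$$
\|f\|_\varepsilon^2=\varepsilon^{-1}\int\big(|f|^2+\varepsilon^2|f_x|^2\big)dx.
$$

*There is a constant $C$ such that the following holds for small $\varepsilon$. If $\delta=\|\psi(0)-\psi_a(0)\|_\varepsilon\le\varepsilon^3/C$, then the solution of Eq. (1) exists on $[0,T]$ and*

$$
\sup_{0\le t\le T}\|\psi(t)-\psi_a(t)\|_\varepsilon\le C\delta/\varepsilon+O(\varepsilon^\infty).
$$

*Any point $x_m(t)$ that minimizes $|\psi|^2$ on $|x-X|\le\varepsilon$ satisfies*

$$
x_m=X_0+\varepsilon X_1+\varepsilon^2X_2+\varepsilon^3X_3+\varepsilon^2\Big(\frac s\kappa-\frac{\nu\gamma}{\kappa^4}\Big)+O\big(\varepsilon^4+\sqrt{\varepsilon\delta}\big). \tag{27}
$$

*The expression in parentheses is evaluated through first order in $\varepsilon$. All displayed terms are determined by Eqs. (2) and (12) with the explicit coefficients (13).*

The preparation of the initial state is simple if the soliton starts in a region where the flow and the potential are constant for a short time. The unperturbed soliton then satisfies all the jump conditions near $t=0$. The theorem therefore applies, with $\delta=O(\varepsilon^\infty)$, to

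$$
\psi(x,0)=\sqrt{\rho_0(x,0)}\,e^{iS_0(x,0)/\varepsilon}\,\frac{\nu-i\kappa\tanh\kappa y}{c}, \tag{28}
$$

where $X,\nu,\kappa$ take their leading initial values.

## V. Dark soliton's motion without an external potential

If $U=0$, the recursion gives $h=0$ and $F=0$ at every order. The integral $2\dot X-u=\text{const}$ of Refs. [3,4] is then replaced, to all orders, by

$$
2\dot X-\bar u-\varepsilon^2G=\text{const}. \tag{29}
$$

As a check on $G$, consider weak sound incident on a soliton at rest in the uniform flow $u_0=-\nu$, $\rho_0=c^2$. A GP soliton is known not to reflect sound. Equations (12) should therefore admit a single Bogoliubov wave on both sides:

$$
\delta\rho^\pm=(1\pm\beta)e^{ikx-i\omega t},\qquad \delta u^\pm=\frac{c_k}{c^2}\,\delta\rho^\pm,\qquad
\omega=(c_k-\nu)k,\qquad c_k^2=c^2+\frac{\varepsilon^2k^2}4.
$$

We linearize and omit the factor $e^{-i\omega t}$. Four of the five equations give

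$$
\delta\kappa=\kappa D,\qquad \delta\nu=-\delta\dot X=(\nu-c_k)D,\qquad \beta=-i\varepsilon k\kappa D,\qquad D=\frac1{2(c^2-\nu c_k)}.
$$

No free parameter remains for the second of Eqs. (12), which requires $\delta G=\nu Dk^2/(2c^2)$. Equations (13) give

$$
\delta G=\frac{\nu D\omega^2}{c^2}\Big(\frac{\nu(\nu+c_k)}{\kappa^4}+\frac1{2\kappa^2}\Big)+O(\varepsilon^2)=\frac{\nu Dk^2}{2c^2}+O(\varepsilon^2),
$$

as required. Without $G$, the equations would predict a spurious reflection of sound from a gray soliton.

## VI. Dark soliton's motion through a weak barrier in a stationary flow

Let $U(x)$ have compact support, a fixed shape and a small amplitude $U_m$. Outside the barrier the flow has density $c^2$ and velocity $u\ge0$, with $u\ne c$. A soliton (28) with velocity $V=u+\nu\ne0$ crosses the barrier during $[0,T]$.

Outside the barrier, $\lambda=(\dot X+\nu)/2$ is constant to all orders. It determines the soliton's velocity in the undisturbed flow, $V=\lambda+u/2$. The energy integral of Ref. [4] shows that the crossing does not change $\lambda$ at leading order. At the next order, Eqs. (12) give

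$$
2\dot\lambda_1=-U_{xx}X_1,\qquad 2\dot X_1=2\lambda_1+u_{0x}X_1+\bar u_1,
$$

where $\bar u_1=(u_1^++u_1^-)/2$.

To first order in $U_m$, the emitted sound travels through a uniform medium and is purely outgoing, so $\rho_1^\pm=\pm cu_1^\pm$. Equation (8) gives $[\rho_1]=-4\kappa^2s$. To the same order, the stationary background has

$$
\rho_{0x}=-\frac{c^2U_x}{c^2-u^2},\qquad u_{0x}=\frac{uU_x}{c^2-u^2}.
$$

With Eq. (15) we find

$$
\bar u_1=\frac{(c^2-u\nu)\,U_x}{2c\kappa(c^2-u^2)}+O(U_m^2).
$$

Since $X_1=O(U_m)$, we have $2\dot X_1=\bar u_1+O(U_m^2)$. Integration by parts in $2\Delta\lambda_1=-\int U_{xx}X_1\,dt$ gives the change of velocity

$$
\Delta V=\frac{\varepsilon\,(c^2-u\nu)}{8c\kappa V|V|\,(c^2-u^2)}\int U_x^2\,dx+O(\varepsilon U_m^3+\varepsilon^2). \tag{30}
$$

The soliton's energy $E$ defined in Ref. [4] satisfies $dE/dV=-4\kappa V$. Hence

$$
\Delta E=-\frac{\varepsilon\,(c^2-u\nu)}{2c|V|\,(c^2-u^2)}\int U_x^2\,dx+O(\varepsilon U_m^3+\varepsilon^2). \tag{31}
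$$

The Newton equation and its energy integral therefore do fail at order $\varepsilon$. In a subcritical flow the soliton loses energy, as it does in a condensate at rest [8]. In a supercritical flow it gains energy if $\nu<c^2/u$ and loses energy if $\nu>c^2/u$. The gain is possible because sound emitted against a supersonic flow has negative energy in the frame of the barrier.

## VII. Conclusion

To every order in the gradients, a dark soliton acts on a large-scale flow as a moving discontinuity with local jump conditions. The coefficients in these conditions contain only even powers of $\varepsilon$. One explicit correction therefore gives the path with error $O(\varepsilon^4)$, compared with $O(\varepsilon)$ for the Newton equation. The same theorem justifies the formal leading-order and first-order theories for the GP equation with a potential.

The proof covers a fixed time interval and the initial states described in Sec. IV. It does not cover wave breaking, the vacuum edge of a trapped cloud, or the sharp sound fronts produced by imprinting an undeformed soliton on a non-uniform region. For their model, Holmer and Malik [10] allow larger initial perturbations and logarithmically longer times. Extending the higher-order theory to those regimes remains to be done.
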